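# Homoclinic chaos and exact scaling laws under short-time delayed feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\tau\dot x(t)=-x(t)+1-\mu x(t-1)^2$, where $\tau$ is the ratio of the response time to the delay. For every $\tau\ge5$ we prove that a saddle-focus homoclinic orbit occurs at some $\mu_*\in(\tau^2,3\tau^2)$, and that nearby equations contain full shifts on arbitrarily many symbols. Chaos therefore survives however short the delay is. For every $\tau\ge40$, infinitely many windows of stable periodic solutions $S_n$ accumulate at $\mu_*$. Their rescaled Poincaré maps converge to the quadratic map. Their positions, widths and sizes obey exponential laws, with rates given by the characteristic roots. The proofs use no computer.

## I. Introduction

An element with response time $\tau'$, driven by its own output after a delay $t_R$, is modelled by $\tau'\dot x=-x+f(x(t-t_R),\mu)$. The Ikeda and Mackey–Glass equations are the best-known examples. With quadratic feedback, $t_R$ as the unit of time, and $\tau=\tau'/t_R$, the model reads

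$$\tau\dot x(t)=-x(t)+1-\mu x(t-1)^2. \tag{1}$$

Liu, Li, Zhao and Wang [1] integrated Eq. (1) in the short-delay regime $\tau>1.13$. They observed a sequence of attractors $S_i$ with more and more small peaks and with similar bifurcation diagrams, and fitted exponentials to the scales of the first few. Their evidence is numerical.

Analytic proofs of chaos in scalar delay equations have used specially constructed feedback functions [2,3] or a constructed state-dependent delay [4]. Recently Hénot, Lessard and Mireles James [5] gave a computer-assisted proof for the Mackey–Glass equation, obtaining a semiconjugacy to the two-symbol shift near one parameter point. Walther [6] obtained homoclinic loops for equations $\dot x=af(x(t-1))$ and studied the birth of a periodic orbit from them when contraction dominates. Janson and Marsden [7] noted that chaos is expected when expansion dominates, but knew of no verification for delay equations. Benedek and Krisztin [8] located a threshold for the leading unstable manifold under steep unimodal feedback, and suggested that chaos might occur there.

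Here we prove chaos for the given equation (1) on an explicit unbounded range of $\tau$, and we prove that its stable solutions are asymptotically self-similar. The mechanism is Shilnikov's [9]. For ordinary differential equations with such a loop, the geometric accumulation of periodic windows and the criterion for stable ones are known [10–12]. Our contribution is to prove that Eq. (1) has the loop, that the loop is nondegenerate, and that these consequences hold in its infinite-dimensional phase space.

Section II sets up the tools. Section III constructs the homoclinic solution, then the chaotic solutions, and then the family $S_n$ with its scales. Section IV compares the results with [1].

## II. Analytical methods

Put $\varepsilon=1/\tau$, $b=(1+\sqrt{1+4\mu})/\tau$ and $x=(4u-2)/(b\tau-2)$. Then $\mu=b\tau(b\tau-2)/4$, and Eq. (1) becomes

$$\dot u=-\varepsilon u+b\,g(u(t-1)),\qquad g(u)=u(1-u). \tag{2}$$

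We include the limit $\varepsilon=0$. The state is $u_t(\theta)=u(t+\theta)$, $-1\le\theta\le0$, and we use the standard linear and invariant-manifold theory [13].

The characteristic equation at $u=0$ is $\zeta+\varepsilon=be^{-\zeta}$. Its roots are simple. There is one real root $\lambda$, and one root in each strip $(2j-1)\pi<\operatorname{Im}\zeta<2j\pi$, $j\ge1$, together with its conjugate. Their real parts decrease strictly with $j$. Write $z=-\rho+i\omega$ for the root with $j=1$. We always assume

$$0\le\varepsilon\le1/5,\qquad b\ge2.05+\varepsilon,\qquad\lambda\le1.05,$$

so that $b=(\lambda+\varepsilon)e^\lambda<3.6$.

**Lemma 1.** *We have $0<\rho<\lambda$. If $be^{\lambda/2}<4.6$, then $\lambda<2\rho$.*

*Proof.* The imaginary part of the characteristic equation gives $be^\rho=\omega/|\sin\omega|$. The minimum of the right side on $(\pi,2\pi)$ is $4.603\ldots$. This proves both lower bounds on $\rho$.

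Let $l=0.86-\varepsilon/3$. Then $(l+\varepsilon)e^l\le2.05+\varepsilon$, so $l\le\lambda$. Also $be^l>4.84$. If $\rho\ge l$, then $be^\rho\cos\omega=\varepsilon-\rho<0$, so $\omega<3\pi/2$. But $\omega^2=b^2e^{2\rho}-(\rho-\varepsilon)^2\ge4.84^2-0.86^2>(3\pi/2)^2$. ∎

Since $bg\le0.9$, solutions of Eq. (2) satisfy

$$u(t-\theta)\ge e^{\varepsilon\theta}\,[u(t)-0.9\,\theta],\qquad\theta\ge0. \tag{3}$$

We need three further facts.

**(G)** If $w\ge0$, $w_a\ne0$ and $\dot w\ge-\varepsilon w+w(t-1)$ for $t\ge a$, then $w$ is unbounded. Indeed, $E=w+\int_{t-1}^tw$ satisfies $E(a)>0$ and $\dot E\ge(1-\varepsilon)w$. Boundedness would make $w$ integrable and force $\liminf E=0$.

**(O)** No function positive on $[a-1,a+2]$ satisfies $\dot y\le-y(t-1)$ on $[a,a+2]$. Otherwise $y$ decreases there, and $y(a+2)\le y(a+1)-\int_a^{a+1}y<0$.

**(V)** Let $\dot y=C(t)y(t-1)$, with $C$ continuous and $y_t\ne0$. Let $V^+$ and $V^-$ be the number of sign changes of $y_t$, rounded up to an even and an odd number respectively. Then $V^\pm$ is nonincreasing on intervals where $\pm C\ge0$ [14]. If $C$ stays between two positive constants and $V^+\le2$, then $\|y_{t-1}\|/\|y_t\|$ is bounded for large $t$ [15, Appendix VI].

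From now on $u$ denotes the positive branch of the unstable manifold of $0$. Put $q=e^\lambda$, $\kappa=\lambda/(\lambda+\varepsilon)$, $D_j=[1+(j-1)\kappa]q^{j-1}-1$ and $R_j=D_j/D_2$. Substitution in Eq. (2) gives, with $\sigma=e^{\lambda t}$,

$$u=D_2\,\sigma F(\sigma),\quad F(\sigma)=\sum_{j\ge1}A_j(-\sigma)^{j-1},\quad A_1=1,\quad A_j=\frac1{R_j}\sum_{l=1}^{j-1}A_lA_{j-l}. \tag{4}$$

The series converges for small $\sigma$ by majorants. The method of steps then makes $u$ analytic in $(t,\varepsilon,b)$ for all real $t$. The variational equation along $u$ is

$$\dot w=-\varepsilon w+c(t)w(t-1),\qquad c(t)=b[1-2u(t-1)]. \tag{5}$$

Thus $y=e^{\varepsilon t}w$ satisfies $\dot y=e^\varepsilon c(t)y(t-1)$. Direct differentiation also shows that

$$P(t)=u(t)+(\lambda+\varepsilon)\int_0^1e^{\lambda\theta}g(u(t-\theta))\,d\theta\quad\text{satisfies}\quad\dot P=\lambda P-(\lambda+\varepsilon)u^2. \tag{6}$$

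Finally we define the Poincaré section. Suppose $u(t)\to0$ as $t\to\infty$ at some parameter value. For nearby parameters, the local stable manifold is an analytic graph over the stable subspace of that value. Let $h(t;\eta)$ be the solution starting over the point $\eta$. Fix a late point of the homoclinic orbit, lying over $\eta_*$. In the stable subspace, take an affine hyperplane through $\eta_*$ transverse to the projected orbit, and a small ball $\mathcal B$ about $\eta_*$ in it. The section is

$$\Sigma=\{\theta\mapsto h(\theta;\eta)+pe^{\lambda\theta}:\ \eta\in\mathcal B,\ |p|\text{ small}\}.$$

The orbit of $u$ crosses $\Sigma$ at $p=m(\varepsilon,b)$. This *splitting function* is analytic, and another choice of section multiplies it by a nonvanishing analytic factor.

## III. Results

### A. The homoclinic solution

**Theorem 1.** *For every $\varepsilon\in[0,1/5]$ there is $b_*$ at which $u$ is homoclinic to $0$, with $0<\rho<\lambda$. For $\varepsilon\le1/40$ we also have $\lambda<2\rho$. The zero $b_*$ of $m(\varepsilon,\cdot)$ has finite order $k$, and $k=1$ except for at most finitely many $\varepsilon>0$. For $\tau\ge5$, the corresponding $\mu_*$ lies in $(\tau^2,3\tau^2)$.*

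The proof is by shooting. By (G), $u$ reaches $1/2$ at a first time $t_1$. Since $\dot u$ solves Eq. (5), it is positive up to $t_1+1$. If it stayed positive, then $u\to1-\varepsilon/b$ and $c\to2\varepsilon-b<-1$, contradicting (O). So $u$ has a first critical point $t_2>t_1+1$. By Eq. (5), $\ddot u(t_2)<0$ and $\dot u<0$ on $(t_2,t_2+1]$.

Call $u$ a *single pulse* if there is $t_3>t_2$ such that

$$\dot u<0\text{ on }(t_2,t_3],\qquad u(t_3)=\tfrac12,\qquad u<\tfrac12\text{ on }(t_3,\infty).$$

By (G), a single pulse has a first zero $t_4$, and Eq. (2) gives $u(t_4-1)\ge1$. By (G) and (3), it is unbounded exactly when it is negative on some closed unit interval. In that case it stays negative afterwards.

Let $\mathcal E$ and $\mathcal H$ be the sets of parameters with an unbounded and a bounded single pulse, respectively. The preceding description shows that $\mathcal E$ is open.

**Lemma 2.** *Suppose $\dot u<0$ on $(t_2,t_3]$, $u(t_3)=1/2$, and $u$ next equals $1/2$ at $t_0>t_3$. Then $t_0>t_2+1$, and $0<u\le1$ on $(t_0-\frac59,t_0+\frac49]$.*

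*Proof.* Since $\dot u(t_0)\ge0$, we have $t_0>t_2+1$ and $u(t_0-1)\le1$. Together with (3), this gives $u\le1$ on $[t_0-1,t_0+\frac49]$.

By (3), $u>0$ on $(t_0-\frac59,t_0]$ and $u(t_0-\frac59-\theta)\ge-0.9\,\theta e^{\varepsilon\theta}$. As $0.9e^{4\varepsilon/9}<1$, Eq. (2) gives for $0\le s\le\frac49$

$$e^{\varepsilon s}u(t_0+s)\ge\tfrac12-3.6\int_0^{4/9}\theta(1+\theta)\,d\theta>0.5-0.47>0.\qquad∎$$

**Lemma 3.** *The sets $\mathcal E\cup\mathcal H$ and $\mathcal H$ are closed.*

*Proof.* A single pulse has $t_4\le t_2+4$. Otherwise $u\ge1$ on $[t_2,t_4-1]$, and $-e^{\varepsilon t}\dot u$ contradicts (O). So along a convergent sequence of parameters we may assume that $t_3$ and $t_4$ converge.

The limit solution is nonincreasing on $[t_2,t_3]$, hence strictly decreasing by analyticity. It has $u\le1/2$ after $t_3$ and $u(t_4-1)\ge1$. For $t_2+1<t\le t_3$ we get $u(t-1)>1$, so $\dot u(t)<0$.

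If the limit returned to $1/2$, it would stay in $(0,\frac12]$ afterwards by Lemma 2, contradicting (G). So it is a single pulse. Since $\mathcal E$ is open, $\mathcal H$ is closed too. ∎

**Lemma 4.** *A bounded single pulse tends to $0$.*

*Proof.* We first show that eventually $u>-1/4$. By (G), $u$ has arbitrarily late zeros. So it suffices to exclude a local minimum $-d\le-1/4$ later than $t_3+2$. Shift such a minimum to $t=0$.

Boundedness and Eq. (6) force $P>0$. Since $\lambda+\varepsilon\le1.25$,

$$0.8\,d<\int_0^1e^{\lambda\theta}g(u(-\theta))\,d\theta. \tag{7}$$

From $g\le1/4$ we get $d<0.56$. From $\dot u(0)=0$ we get $u(-1)=-a$ with $0\le ba\le d/5$, so $a<0.055$.

For $0\le\theta\le0.3$, inequality (3) gives $u(-1-\theta)\ge-e^{\varepsilon\theta}(a+0.9\theta)>-0.35$. Integrating Eq. (2) backwards,

$$e^{-\varepsilon\theta}u(-\theta)\le-d+1.35\,(d\theta/5+1.62\,\theta^2)\le-d\,(1-0.27\,\theta-8.75\,\theta^2)<0 .$$

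Since $g(u)\le u$, the range $\theta\le0.3$ contributes less than $-0.2\,d$ to (7).

Also $u(-1+s)\le\min(0.9s,\frac12)$ by (3). So the remaining range contributes at most

$$e^{1.05}\Big[\int_0^{5/9}e^{-s}g(0.9s)\,ds+\tfrac14\int_{5/9}^{0.7}e^{-s}ds\Big]<2.858\,(0.0661+0.0193)<0.245 .$$

Hence $d<0.245$, a contradiction.

Thus $1\le b(1-u)\le4.5$ eventually, and we can argue as in the circle criterion of control theory. Write

$$\dot u+\varepsilon u-\tfrac{11}4u(t-1)=\alpha(t)u(t-1),\qquad|\alpha(t)|\le\tfrac74\ \text{ for large }t.$$

The symbol $\Delta(\zeta)=\zeta+\varepsilon-\frac{11}4e^{-\zeta}$ satisfies

$$|\Delta(i\nu)|^2-(7/4)^2=\nu^2+\varepsilon^2+4.5+5.5\,(\nu\sin\nu-\varepsilon\cos\nu).$$

This is positive on $[0,\pi]$. On $[\pi,4.5]$ we have $\cos\nu<0$, and $\nu+4.5/\nu+5.5\sin\nu$ is convex with positive value and negative slope at $4.5$. For $\nu>4.5$ we have $|\Delta(i\nu)|\ge\nu-11/4$. Hence $\inf_\nu|\Delta(i\nu)|>7/4$.

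Plancherel's identity now bounds $\|e^{-\gamma t}u\|_{L^2(\mathbb R)}$ uniformly for small $\gamma>0$. So $u\in L^2$. As $\dot u$ is bounded, $u\to0$. ∎

The next two lemmas supply the ends of the shooting interval.

**Lemma 5.** *At $b=2.05+\varepsilon$, the solution $u$ is not a single pulse.*

*Proof.* Suppose it is, and let $1+d\ge1$ be its maximum. Since $u(t_2-1)\le1$, it first reaches $1$ at some $t_a\in[t_2-1,t_2]$.

Where $u\ge1/2$ we have $\dot u\le0.5125$. Hence $g(u(t_a-\theta))\le\frac14-(\frac12-0.5125\,\theta)_+^2$, and the integral of this bound over $[0,1]$ is less than $0.17$. On $[t_a,t_2]$ we have $\dot u\le(b-4\varepsilon)g(u(t-1))$. Therefore $d\le0.35-\varepsilon/2$.

The descent from $1$ to $0$ takes at most unit time, because $u(t_4-1)\ge1$. It therefore requires

$$1\le be^\varepsilon d(1+d)\le(2.05+\varepsilon)e^\varepsilon(0.35-\varepsilon/2)(1.35-\varepsilon/2).$$

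The right side decreases in $\varepsilon$ and is below $0.97$ at $\varepsilon=0$. ∎

For the upper end we use curves on which $R_3$ equals a constant $R$. We have $D_1=0$ and $D_{j+1}=2qD_j-q^2D_{j-1}-(q-1)^2$. So such a curve is given by

$$D_2=\frac{(q-1)^2}{2q-R},\qquad\kappa=\frac{D_2+1}q-1,\qquad\varepsilon=\Big(\frac1\kappa-1\Big)\ln q,$$

and on it $R_{j+1}=2q(R_j-1)-q^2R_{j-1}+R$. On each $q$-range in the table below, $\varepsilon$ increases from a negative value to a value above $\varepsilon_0$. The polynomials $R_4,R_5,R_6$ also increase, so their bounds follow from the endpoints. The last three rows are used in Lemma 6.

| | Curve 1 | Curve 2 |
|---|---|---|
| $R$ | 4.9 | 4.75 |
| $q$ | [2.8, 2.855] | [2.7, 2.712] |
| $\varepsilon_0$ | 1/5 | 1/40 |
| $R_4$ | [18.9, 19.02] | [17.71, 17.74] |
| $R_5$ | [66.7, 67.9] | [60.3, 60.6] |
| $R_6$ | > 224 | > 196 |
| $a_3,a_4,a_5,a_6$ | .408, .0962, .0148, .0018 | .421, .1041, .0173, .0022 |
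| $\int_0^2F_0^2\,d\sigma$ | > .448 | > .455 |
| $(\lambda+\kappa)/D_2$ | < .447 | < .454 |

**Lemma 6.** *For $0\le\varepsilon\le\varepsilon_0$, both curves lie in $\mathcal E$.*

*Proof.* We have $A_2=1$ and $A_3=2/R<1/2$. Since $R_{j+1}\ge qR_j$, induction in (4) gives $A_{j+1}\le(R_j+1)A_j/R_{j+1}<0.45A_j$ for $j\ge3$. So alternating-series bounds apply on $0\le\sigma\le2$. Next,

$$A_4=\frac{1+2A_3}{R_4},\qquad A_5=\frac{2(A_3+A_4)}{R_5},\qquad A_6=\frac{2A_5+2A_4+A_3^2}{R_6}.$$

These give $A_3\ge a_3$, $A_4\le a_4$, $A_5\ge a_5$ and $A_6\le a_6$. Thus on $[0,2]$

$$F\ge F_0:=1-\sigma+a_3\sigma^2-a_4\sigma^3+a_5\sigma^4-a_6\sigma^5 .$$

The polynomial $F_0$ decreases to $F_0(2)>0$. Termwise integration gives $\int_0^2F_0^2=0.4488\ldots$ and $0.4551\ldots$ in the two cases.

For the last row of the table, write

$$\frac{\lambda+\kappa}{D_2}=\frac1q+(2q-R)\,Q(q),\qquad Q(q)=\frac{\ln q+1/q-1}{(q-1)^2}=\int_0^1\frac{s\,ds}{[1+s(q-1)]^2}.$$

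The function $Q$ decreases, with $Q(2.8)<0.1194$ and $Q(2.7)<0.1259$. Replacing $Q$ by these constants gives a convex upper bound, which need only be checked at the endpoints.

By Eq. (6),

$$e^{-\lambda t}P(t)=\frac{D_2}\kappa\Big[\lambda+\kappa-D_2\int_0^{\sigma}F^2\Big].$$

So $P<0$ once $\sigma\ge2$, and $u$ is unbounded. Moreover $(\sigma F)'\ge1-2\sigma+3a_3\sigma^2-4a_4\sigma^3>0$ for $\sigma\le3/4$. Hence $e^{\lambda(t_2+1)}>3q/4>2$.

It follows that $u$ cannot lie in $[0,1]$ on $[t-1,t]$ for any $t\ge t_2+1$. A second critical point $t$ with $u(t)\ge0$ would have $u(t-1)\le1$ and would produce such an interval. By Lemma 2, so would a return to $1/2$. Therefore $u$ is an unbounded single pulse. ∎

**Lemma 7.** *If $(0,b)\in\mathcal H$ and $b\le3$, then $\partial_bm\ne0$.*

*Proof.* If $\partial_bm=0$, then $w=b\,\partial_bu$ is bounded. We show that it is not.

It satisfies $\dot w=c\,w(t-1)+\dot u$. Put $\phi=w/\dot u$ and, for $t<t_2+1$, $J(t)=w(t)-\dot u(t)\phi(t-1)$. Then

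$$\dot\phi=1-\frac{\ddot uJ}{\dot u^2},\qquad\dot J(t)=\dot u(t)\,\frac{\ddot uJ}{\dot u^2}(t-1). \tag{8}$$

Here $\ddot u$ is positive before $t_1+1$, negative on $(t_1+1,t_2+1)$, and positive on $(t_2+1,t_3+1)$.

We claim that $J>0$. By (4), $J/\dot u\to1/(1+\lambda)$ as $t\to-\infty$. By (8), $J$ can lose positivity only between $t_2$ and $t_1+2$.

Suppose $t_2>t_1+2$. While $J>0$, we have $\dot\phi\ge1$ after $t_1+1$. So $J/\dot u=\phi(t)-\phi(t-1)\ge1$ on $[t_1+2,t_2)$. Then $\dot\phi\ge|\ddot u|/\dot u$, so $\phi\to+\infty$ at $t_2$. This forces $J(t_2)=w(t_2)>0$.

Suppose $t_2\le t_1+2$. Since $u(t_2-1)=1$ and $\dot u\le3/4$, the interval $[t_2-1,t_1+1]$ has length at most $1/3$. On it, convexity gives $\dot u\ge1/2$ and $\ddot u/\dot u\le c=\sqrt{b^2-4b\dot u}\le\sqrt3$. Also

$$u(t_2)-u(t_1+2)=b\int_{t_2-1}^{t_1+1}u(u-1)\,dt\le3\cdot\tfrac54\cdot\tfrac34\cdot\tfrac1{18}=\tfrac5{32}.$$

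By (8), $J\ge(1-2\sqrt3\cdot\frac5{32})J(t_2)>0$ on $[t_2,t_1+2]$. This proves the claim. In both cases $t_3>t_1+2$.

Consequently $\phi$ increases on $(t_1+1,t_2)$ and on $(t_2,t_2+1)$. If $t_3>t_2+1$, it continues to increase up to $t_3$, because there $\dot\phi=1+|\ddot u/\dot u|\,[\phi(t)-\phi(t-1)]$.

Subtract a multiple of $\dot u$ from $w$ so that $w(t_3)=0$. This leaves $J$ unchanged and gives $w\ge0$ on $[t_2,t_3]$. If $t_3-1<t_2$, then $J(t_3)>0$ gives $\phi(t_3-1)>0$. In all cases $w\ge0$ on $[t_3-1,t_3]$.

Now $\chi=u-\frac12-w$ vanishes at $t_3$ and satisfies

$$\dot\chi=-c\,w(t-1)=c\,\chi(t-1)+2b\,[u(t-1)-\tfrac12]^2.$$

The first form gives $\chi\ge0$ on $[t_3,t_3+1]$. The second form and (G) then show that $\chi$ is unbounded. ∎

*Proof of Theorem 1.* Let $\Omega$ be the region $0\le\varepsilon\le\varepsilon_0$ between the line $b=2.05+\varepsilon$ and one of the two curves. We use Curve 2 when $\varepsilon\le1/40$ and Curve 1 otherwise.

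By Lemmas 5 and 6, each vertical segment of $\Omega$ contains a boundary point of $\mathcal E$. By Lemmas 3 and 4, this point lies in $\mathcal H$ and is homoclinic. Below Curve 2, $be^{\lambda/2}\le1.023\cdot2.712^{3/2}<4.6$, so Lemma 1 gives the spectral claims. The bounds on $\mu_*$ follow from $2.05\tau+1\le b\tau\le3\tau+3$.

Near a point of $\mathcal H$, an orbit with $m\ne0$ leaves the saddle along the unstable branch with the sign of $m$. Hence locally $\mathcal H=\{m=0\}$ and $\mathcal E=\{m<0\}$. If $m(\varepsilon,\cdot)$ vanished on an interval, analyticity and closedness would put the whole vertical segment in $\mathcal H$. So $k$ is finite.

The rest is an analytic continuation argument in the manner of Dancer [16]. The set $\mathcal H\cap\Omega$ is a compact analytic set of dimension at most one, and it avoids the top and bottom of $\Omega$. By Puiseux's theorem, each of its arcs continues uniquely through the finitely many singular points.

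On $\varepsilon=0$ we have $b<3$, so all its points there are simple zeros by Lemma 7. Each separates $\mathcal E$ from its complement, so their number is odd. Arcs that return to $\varepsilon=0$ pair these points off. Hence some arc reaches $\varepsilon=\varepsilon_0$. Along it $\partial_bm$ is analytic and initially nonzero, so it has finitely many zeros. Choose $b_*$ on this arc. ∎

### B. Chaotic solutions

Fix $\varepsilon$ and $b_*$ as in Theorem 1. The exponents $\lambda,\rho,\omega$ are now evaluated at $b_*$, and $T_n=2\pi n/\omega$.

**Theorem 2.** *Let $\tau\ge5$ and $N\ge2$. For all $\mu$ in an open interval about $\mu_*$, a Poincaré map of Eq. (1) has a compact invariant set on which it is conjugate to the two-sided shift on $N$ symbols. At $\mu_*$ there is, for every large $n$, a periodic solution with one large pulse per period and period $T_n+O(1)$.*

We first show that the loop is nondegenerate. A power series in $e^{\lambda t}$, as in (4), gives an analytic complex solution $v(t)=e^{zt}[1+O(e^{\lambda t})]$ of Eq. (5). No resonance occurs, since $z+j\lambda$ is not a characteristic root for $j\ge1$.

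**Lemma 8.** *As $t\to+\infty$:*

*(a) $u(t)=\operatorname{Re}(Z_0e^{zt})+o(e^{-\rho t})$ with $Z_0\ne0$;*

*(b) $v$ is unbounded.*

*Proof.* (a) Let $t_*\in[t_2,t_3)$ satisfy $u(t_*)=1$. On $[t_4,t_*+1]$ we have $u(t-1)\ge1$, hence $u\le0$. So $u_{t_*+1}$ has at most one sign change. Afterwards $y=e^{\varepsilon t}u$ satisfies (V) with $C=be^\varepsilon[1-u(t-1)]\ge0$.

Thus $V^+\le2$, and $u$ does not decay faster than every exponential. Since the nonlinear term decays at twice the rate of $u$, the spectral expansion shows that $u$ is asymptotic to a nonzero eigensolution. Every stable pair other than $z,\bar z$ has frequency above $3\pi$ and would give three sign changes in a unit interval.

(b) Suppose $v$ is bounded as $t\to+\infty$. Choose a nontrivial real combination $w$ of $\dot u$, $\operatorname{Re}v$ and $\operatorname{Im}v$ with $w(t_1)=w(t_3)=0$, and put $y=e^{\varepsilon t}w$. The coefficient $c$ is negative on $(t_1+1,t_3+1)$ and positive outside its closure.

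Let $a$ be $t_1$ or $t_3$, and suppose $y$ has $j$ sign changes in $(a,a+1)$. Since $y(a)=0$, the mean value theorem gives at least $j$ sign changes in $(a-1,a)$. If $y$ does not change sign at $a$, then $\dot y$ does, so $y$ changes sign at $a-1$. Hence some unit interval arbitrarily close to $[a-1,a]$ carries at least $j+1$ sign changes.

By (G), $y$ changes sign in $(t_3,t_3+1)$. Taking $a=t_3$ gives $V^-\ge3$ at a time near $t_3$. By (V), $y$ then has at least two sign changes in $(t_1,t_1+1)$. Taking $a=t_1$ gives $V^+\ge4$ at a time near $t_1$, and therefore at all earlier times.

But as $t\to-\infty$, either $w$ has no zeros, or its zeros have limiting spacing $\pi/\omega>1/2$. In both cases $V^+\le2$, a contradiction. ∎

Next we solve Shilnikov's boundary value problem for the passage near the saddle. We use weighted norms, as in Lin's method [17].

On the stable manifold, $h(t;\eta)=\operatorname{Re}(Z(\eta)e^{zt})+O(e^{-\rho't})$ with $\rho'>\rho$. By Lemma 8(a), $Z(\eta_*)\ne0$. Let $I$ be a compact interval of any length, far enough out on the negative axis. Put $T=T_n$ and $b=b_*+\beta/T^2$ with $|\beta|\le1$.

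**Lemma 9.** *For large $n$ and $(s,\eta)\in I\times\mathcal B$, Eq. (2) has a solution $h(t;\eta)+u(t-T+s)+r(t)$ on $[-1,T]$ that starts at a point $(p_n,\eta)$ of $\Sigma$. As $n\to\infty$,*

$$e^{\lambda T}p_n\to K(\eta)e^{\lambda s},\qquad e^{\rho T}(h+r)_T\to\operatorname{Re}\big(Z(\eta)e^{-zs}v_s\big)+L(s,\eta)\,\dot u_s ,$$

*with scalar functions $K>0$ and $L$. The convergence includes all derivatives in $(s,\eta,\beta)$.*

*Proof.* Take the fundamental solution of the linearization at $0$, extended by zero to $t<0$, and subtract $e^{\lambda t}/(1+\lambda+\varepsilon)$. The resulting Green function $\Gamma$ is $O(e^{-\rho t})$ for $t>0$ and is a multiple of $e^{\lambda t}$ for $t<0$. It is built with the roots at $b$. On $|t|\le T+1$, replacing $b$ by $b_*$ changes the weighted estimates below only by $O(1/T)$.

With $U(t)=u(t-T+s)$, solve

$$r(t)=b\int_{-\infty}^0\Gamma(t-\theta)U(\theta-1)^2d\theta-b\int_0^T\Gamma(t-\theta)\big[2hU+2(h+U)r+r^2\big](\theta-1)\,d\theta .$$

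Then $h+U+r$ solves Eq. (2). The first integral makes $U+r$ an exact multiple of the unstable eigenfunction on $[-1,0]$, so the initial state lies in $\Sigma$.

Use the sup norm with weight $W(t)=e^{(\lambda-\rho)t-\lambda T}$. Convolution with $\Gamma$ is bounded uniformly in $T$, because $-\rho<\lambda-\rho<\lambda$. The term $hU$ is $O(W)$ and the first integral is $O(e^{-\lambda T}W)$. The functions $h$ and $U$ are uniformly small, and $W\le e^{-\rho T}$. The contraction principle gives $r=O(W)$, holomorphic in $(s,\eta,\beta)$ on a fixed complex neighborhood.

At the left end, replace $U$ by its leading exponential. Drop $Ur$, $r^2$ and the first integral, and extend the second integral to $+\infty$. The errors are $O(We^{\gamma(t-T)})$ for a small $\gamma>0$, and the linear part is a contraction for this weight too. The limit equation is linear in $e^{\lambda s}$. This gives the first limit, with $K=D_2+O(\|\eta\|)$.

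At the right end, replace $h$ by its leading term. Drop $hr$, $r^2$ and the first integral, and extend the second integral to $-\infty$. The errors are now $O(We^{-\gamma t})$. Since $e^{i\omega T}=1$, the function $e^{\rho T}(h+r)(T+t)$ converges. Its limit solves the variational equation along $u(t+s)$ and equals $\operatorname{Re}(Ze^{zt})+O(e^{(\lambda-\rho)t})$ as $t\to-\infty$. It therefore differs from $\operatorname{Re}(Ze^{-zs}v(t+s))$ by a solution decaying at $-\infty$, which is a multiple of $\dot u(t+s)$.

Cauchy's estimates give the convergence of derivatives. ∎

So $(s,\eta)$ are coordinates on a strip $\Sigma_n\subset\Sigma$. Let $G$ be the map along the loop from a neighborhood of $\{u_s:s\in I\}$ to $\Sigma$. The semiflow gains one time derivative per unit time. So $G$ has any prescribed finite smoothness if $I$ is far enough to the left.

We have $G(u_s)=(m(b),\eta_*(b))$ and $DG(u_s)\dot u_s=0$. At $b_*$, the vector $DG(u_s)v_s=(\alpha_1,\alpha_2)$ does not depend on $s$. Lemma 8(b) says that $\alpha_1\ne0$.

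Put $\delta=e^{-(\lambda-\rho)T}$. By Lemma 9 and Taylor's formula, the Poincaré map $(s,\eta)\mapsto(\bar s,\bar\eta)$ of $\Sigma_n$ is given by

$$\delta\,\Phi_n(\bar s,\bar\eta)=e^{\rho T}m(b)+\Psi_n(s,\eta),\qquad\bar\eta=\eta_*(b)+e^{-\rho T}H_n(s,\eta). \tag{9}$$

Here, with any prescribed number of derivatives in $(s,\eta,\beta)$,

$$\Phi_n\to Ke^{\lambda s},\qquad\Psi_n\to\Psi=\operatorname{Re}(\alpha_1Ze^{-zs}),\qquad H_n\to H=\operatorname{Re}(\alpha_2Ze^{-zs}).$$

In particular, $\Psi(s,\eta_*)=C_0e^{\rho s}\cos(\omega s-\varphi)$ with $C_0>0$.

*Proof of Theorem 2.* Choose $I$ to contain $N$ zeros of $\Psi(\cdot,\eta_*)$ in its interior, and set $b=b_*$. These zeros are simple. Near the $j$th one, the first equation of (9) can be solved as $s=f_j(\eta,\bar s,\bar\eta)$. The derivatives of $f_j$ are $O(1)$ in $\eta$ and $O(\delta)$ in $(\bar s,\bar\eta)$.

For a symbol sequence $(j_l)_{l\in\mathbb Z}$, consider

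$$s_l=f_{j_l}(\eta_l,s_{l+1},\eta_{l+1}),\qquad\eta_l=\eta_*+e^{-\rho T}H_n(s_{l-1},\eta_{l-1}).$$

Use the norm $\sup_l\max(|s_l|,C\|\eta_l\|)$ with $C$ large and fixed. For large $n$, this system is a contraction of a small ball about the chosen zeros and $\eta_*$. So each sequence determines exactly one orbit there.

If two sequences agree for $|l|\le l_0$, their points with $l=0$ are exponentially close in $l_0$. The coding is therefore a continuous injection of the compact shift space, hence a conjugacy onto its image. For fixed $n$ the contraction persists for $b$ near $b_*$. Constant sequences give the periodic solutions. ∎

### C. The scales of $S_n$

**Theorem 3.** *Let $\tau\ge40$ and fix $j\ge3$. For all large $n$ there are numbers $\mu_n$ and $\ell_n\ne0$, and coordinates $(X,Y)$ on $\Sigma_n$, with the following property. For $\mu=\mu_n+\ell_nM$, the Poincaré map converges as $n\to\infty$ to*

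$$(X,Y)\mapsto(M-X^2,\,0), \tag{10}$$

*in $C^j$ on bounded sets of $(X,Y,M)$. Let $\delta\mu_n$ be the length of its stable period-two window. Let $\delta x_n$ be the phase-space distance between the two points of the period-two cycle at $M=1$. Then, with positive constants $C_1,C_2,C_3$,*

$$\mu_n-\mu_*\sim C_1e^{-\rho T_n/k},\qquad\delta\mu_n\sim C_2e^{-[2(\lambda-\rho)+\rho/k]T_n},\qquad\delta x_n\sim C_3e^{-\lambda T_n}. \tag{11}$$

*The same holds for Eq. (2) at $\varepsilon=0$, with $b$ in place of $\mu$.*

*Proof.* The critical points of $\Psi(\cdot,\eta_*)$ are nondegenerate, and its critical values alternate in sign. Choose a critical point $s_c$ whose value $\Psi_c$ has the sign opposite to that of $m(b)$ for $b$ just above $b_*$.

For each $\beta$, the implicit function theorem gives $(s_0,\eta_0)\to(s_c,\eta_*)$ with

$$\partial_s\Psi_n(s_0,\eta_0)=0,\qquad\eta_0=\eta_*(b)+e^{-\rho T}H_n(s_0,\eta_0).$$

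Since $\lambda<2\rho$, the number $\vartheta=\delta^{3/2}e^{-\rho T/2}$ satisfies $\delta e^{-\rho T}\ll\vartheta\ll\delta^2$. Evaluating at $(s_0,\eta_0)$, set

$$a=-\frac{2\,\partial_s\Phi_n}{\partial_s^2\Psi_n},\qquad\Lambda(b)=e^{\rho T}m(b)+\Psi_n-\delta\Phi_n .$$

Substitute $s=s_0+a\delta X$ and $\eta=\eta_0+\vartheta Y$ in (9). Taylor's formula gives

$$\bar X=\frac{\Lambda(b)}{\delta^2a\,\partial_s\Phi_n}-X^2+O\Big(\delta+\frac{\vartheta}{\delta^2}\Big),\qquad\bar Y=O\Big(\frac{\delta e^{-\rho T}}\vartheta\Big). \tag{12}$$

The same bounds hold for the derivatives of the remainders.

The last two terms of $\Lambda$ tend to $\Psi_c$, and their $l$th derivatives in $b$ are $O(T^{2l})$. Also $m(b)\sim m_0(b-b_*)^k$ with $m_0\Psi_c<0$. Hence $\Lambda$ has a zero $b_n$ with

$$b_n-b_*\sim|\Psi_c/m_0|^{1/k}e^{-\rho T/k},\qquad\Lambda'(b_n)\sim-\frac{k\Psi_c}{b_n-b_*}.$$

Put $b=b_n+M\delta^2a\,\partial_s\Phi_n/\Lambda'(b_n)$, with the coefficient evaluated at $b_n$. This coefficient is asymptotic to a nonzero constant times $\delta^2(b_n-b_*)$. So the first term of (12) tends to $M$ in $C^j$. Since $\mu$ is analytic in $b$ with positive derivative, we obtain (10) and the first law in (11).

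The period-two window of $M-X^2$ is $3/4<M<5/4$. At both ends the relevant multiplier crosses $-1$ with nonzero speed, so the ends persist. Thus $\delta\mu_n\sim|\ell_n|/2$, which is the second law.

At $M=1$ the two points of the cycle have $X\to0$ and $X\to1$. By (9), their $\eta$-coordinates differ by

$$\pm e^{-\rho T}\delta\,[\,a\,\partial_sH(s_c,\eta_*)+o(1)\,],$$

and $e^{-\rho T}\delta=e^{-\lambda T}$. Their $p$-coordinates differ only by $O(\delta e^{-\lambda T})$.

It remains to show that $\partial_sH(s_c,\eta_*)\ne0$. Otherwise, since $\partial_s\Psi$ also vanishes there, $DG$ would annihilate a nontrivial combination of $\operatorname{Re}v$ and $\operatorname{Im}v$. That combination would equal a multiple of $\dot u$ on a unit interval, hence everywhere by analyticity. This contradicts its behavior at $-\infty$. ∎

We call $S_n$ the family of solutions in the $n$th window. By the implicit function theorem, every attracting cycle of the quadratic map reappears in $S_n$, for all large $n$, as an orbitally asymptotically stable periodic solution of Eq. (1). For any fixed $l$, this includes solutions with $1,2,4,\dots,2^l$ large pulses per period. Passing from $S_n$ to $S_{n+1}$ adds one small oscillation about the saddle between consecutive pulses.

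## IV. Conclusion

Equation (1) has chaotic solutions at every ratio $\tau\ge5$, for suitable $\mu$ of order $\tau^2$. For $\tau\ge40$ it has infinitely many periodic windows. They resemble each other because their rescaled Poincaré maps share the limit (10). For all but at most finitely many such $\tau$ we have $k=1$, and then

$$\frac{\mu_{n+1}-\mu_*}{\mu_n-\mu_*}\to e^{-2\pi\rho/\omega},\qquad\frac{\delta\mu_{n+1}}{\delta\mu_n}\to e^{-2\pi(2\lambda-\rho)/\omega},\qquad\frac{\delta x_{n+1}}{\delta x_n}\to e^{-2\pi\lambda/\omega}.$$

These laws hold at fixed $\tau$. The fits in [1] were taken along thresholds $\tau_i$ above which $S_i$ loses its second period doubling, so they measure different quantities. Theorem 3 at $\varepsilon=0$ shows that each $S_n$ with large $n$ has a stable period-four cycle there, and this cycle persists for all sufficiently large $\tau$. Hence, if the observed $S_i$ are the first members of our family, the fitted law for $\tau_i$ cannot continue to all $i$. Their shapes suggest this identification, but we have not proved it.

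We have not treated the range $1.13<\tau<5$, and we do not claim that the chaotic sets are attractors.

## References

1. Y. Liu, H. Li, H. Zhao and Y. Wang, *Self-similarity in a system with a short-time delayed feedback*, arXiv (April 1999).
2. U. an der Heiden and H.-O. Walther, J. Differential Equations **47**, 273 (1983).
3. B. Lani-Wayda, Trans. Amer. Math. Soc. **351**, 901 (1999).
4. B. Lani-Wayda and H.-O. Walther, J. Dynam. Differential Equations **28**, 627 (2016).
5. O. Hénot, J.-P. Lessard and J. D. Mireles James, *The Mackey–Glass equation is chaotic*, arXiv:2612.30419.
6. H.-O. Walther, Banach Center Publ. **23**, 243 (1989); Dissertationes Math. **291** (1990).
7. N. B. Janson and C. J. Marsden, arXiv:1902.06341.
8. G. Benedek and T. Krisztin, arXiv:2510.04505.
9. L. P. Shilnikov, Sov. Math. Dokl. **6**, 163 (1965); Math. USSR Sb. **10**, 91 (1970).
10. P. Glendinning and C. Sparrow, J. Stat. Phys. **35**, 645 (1984).
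11. P. Gaspard, R. Kapral and G. Nicolis, J. Stat. Phys. **35**, 697 (1984).
12. I. M. Ovsyannikov and L. P. Shilnikov, Math. USSR Sb. **58**, 557 (1987).
13. J. K. Hale and S. M. Verduyn Lunel, *Introduction to Functional Differential Equations* (Springer, 1993).
14. J. Mallet-Paret and G. R. Sell, J. Differential Equations **125**, 385 (1996).
15. T. Krisztin, H.-O. Walther and J. Wu, *Shape, Smoothness and Invariant Stratification of an Attracting Set for Delayed Monotone Positive Feedback* (AMS, 1999).
16. E. N. Dancer, Proc. London Math. Soc. (3) **27**, 747 (1973).
17. X.-B. Lin, Proc. Roy. Soc. Edinburgh A **116**, 295 (1990).
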